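# Resource Covers: Constrained Shortest Paths of Optimal Cost in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the resource-constrained shortest path problem on directed graphs, with any fixed number $d$ of resources, can be solved deterministically in near-linear time with *optimal* cost and with each budget exceeded by a factor of at most $1+\epsilon$. The classical algorithms with this guarantee take about $m(n/\epsilon)^d$ time. The recent near-linear algorithm of Ashvinkumar [Ash26] approximates the cost as well as the resources.

With randomization, the same time bound holds for walks subject to *lower and upper* bounds on every resource. For each vertex we compute a polylogarithmic list of walks that approximates every achievable resource vector from both sides, at no increase in cost.

Consequences include near-linear algorithms for Pareto sets that are exact in one objective, for constrained paths with negative costs, and for approximating Parikh images of automata. If every criterion may be approximated, the method becomes a black-box reduction to approximate single-source shortest paths. This gives near-linear work and polylogarithmic depth on undirected graphs.

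## 1 Introduction

Shortest paths take near-linear time when each edge has one weight. In routing, scheduling and column generation, an edge usually has a cost and also consumes several resources, and we want the cheapest path whose consumption is acceptable. This problem is NP-hard even with one resource [GJ79], so approximation schemes allow the constraints to be violated slightly. We ask whether this relaxation alone makes near-linear time possible. Table 1 summarizes earlier work on the two standard forms of the problem.

Throughout, $G$ is a directed graph with $n$ vertices, $m$ edges and a source $s$. An edge $e$ has a cost $c(e)\in\mathbb Z_{\ge0}$ and a resource vector $w(e)\in\mathbb Z_{\ge0}^d$, both of which add up along walks. We are given a budget vector $B\in\mathbb Z_{>0}^d$ and $\epsilon\in(0,1/2]$. All input integers are at most $U$. Inequalities between vectors are coordinatewise.

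**Upper Bounds on Resources.** Here we want the cheapest path $P$ with $w(P)\le B$. Rounding the resources and running a dynamic program gives a path of at most the optimal cost, using at most $(1+\epsilon)B$, in $\tilde O(m(n/\epsilon)^d)$ time. Schemes of this kind appear in [Has92, GRKL01, LR01] for $d=1$ and in [XZTT08, TZ09, HK18] for larger $d$.

Faster algorithms are known when the cost is approximated too. For $d=1$, Bernstein [Ber12] obtained almost-linear time on undirected graphs. Ashvinkumar, Bernstein and Karczmarz [ABK25] first beat $mn$ on directed graphs. Very recently, Ashvinkumar [Ash26] reached deterministic near-linear time and noted that his approach extends to more resources, with a factor $1+\epsilon$ in every criterion.

**Lower and Upper Bounds on Resources.** The formulation of Beasley and Christofides [BC89] requires $A\le w(P)\le B$. It expresses target lengths, quotas and balance conditions. A walk that consumes less can now be worse, so discarding dominated walks is invalid.

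Rounding still gives $O(m(n/\epsilon)^d)$ time on acyclic graphs. On general graphs the problem must be posed for walks, because a version for simple paths would approximate the longest path within a constant factor, which is NP-hard [KMR97]. The relevant walks may have far more than $n$ edges.

| | Resources | Constraints | Cost | Time |
|---|---|---|---|---|
| [GRKL01] | $1$ | upper | optimal | $\tilde O(mn)$ |
| [ABK25] | $1$ | upper | $1+\epsilon$ | $\tilde O(\min\{n^2,mn^{3/5}\})$ |
| Rounding | $d$ | upper | optimal | $\tilde O(mn^d)$ |
| [Ash26] | $d$ | upper | $1+\epsilon$ | $\tilde O(m)$ |
| **Theorem 1.1** | $d$ | upper | optimal | $\tilde O(m)$ |
| Rounding, acyclic graphs | $d$ | lower and upper | optimal | $O(mn^d)$ |
| **Theorem 1.2** | $d$ | lower and upper | optimal | $\tilde O(m)$ |

*Table 1: Running times for constant $d,\epsilon$ and $U=\mathrm{poly}(n)$. Every algorithm may violate the constraints by $\epsilon B$.*

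### 1.1 Our Results

We obtain near-linear time and optimal cost for both forms. Our algorithms handle all destinations and all resource vectors below $B$ at once.

**Optimal Cost under Upper Bounds.** The first result keeps the guarantee of the classical dynamic program and removes its factor $n^d$.

**Theorem 1.1.** *There is a deterministic algorithm that, in $m\cdot(d\log(nU)/\epsilon)^{O(d)}$ time, computes for every vertex $t$ a list $L(t)$ of $(d\log(nU)/\epsilon)^{O(d)}$ walks from $s$ to $t$ with the following property. For every $s$–$t$ walk $P$ with $w(P)\le B$, some $Q\in L(t)$ satisfies*
$$c(Q)\le c(P)\qquad\text{and}\qquad w(Q)\le w(P)+\epsilon B.$$

Walks are stored implicitly, with their costs and resource vectors. Deleting the cycles of $Q$ gives a simple path with the same guarantee.

**Optimal Cost under Lower and Upper Bounds.** The second result controls the error in both directions.

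**Theorem 1.2.** *There is a randomized algorithm, with the same bounds on list size and expected time, whose lists have the following property with high probability. For every $s$–$t$ walk $P$ with $w(P)\le B$, some $Q\in L(t)$ satisfies*
$$c(Q)\le c(P)\qquad\text{and}\qquad w(P)-\epsilon B\le w(Q)\le w(P)+\epsilon B.$$

Thus, for any lower bound $A$, the cheapest listed walk with $A-\epsilon B\le w(Q)\le(1+\epsilon)B$ costs no more than any walk with $A\le w(P)\le B$.

**Limits on Improvement.** Making one resource exact in addition to the cost is NP-hard [GJ79]. Under the Exponential Time Hypothesis (ETH), the exponent of $1/\epsilon$ must grow linearly with $d$ (Proposition 4.5).

**A Black-Box Reduction to Shortest Paths.** When no criterion has to be exact, we can treat the cost as one more resource. Our algorithm then needs only an oracle for single-source shortest paths (SSSP).

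**Theorem 1.3.** *If all costs are zero, lists with the property of Theorem 1.1 can be computed using $(d/\epsilon)^{O(d)}$ calls to an oracle for $(1+1/\mathrm{poly}(d/\epsilon))$-approximate shortest-path trees. The calls form $\mathrm{poly}(d/\epsilon)$ parallel batches. Each call is on $G$ with one extra source vertex and nonnegative weights.*

### 1.2 Applications

For fixed $d$ and $\epsilon$ and polynomially bounded $U$, we obtain the following.

**Pareto sets.** A *one-exact* Pareto set [HBRTV21] matches every path in the first objective and approximates it within $1+\epsilon$ in the others. We compute such sets for all destinations in $\tilde O(m)$ time.

**Negative costs.** Costs in column generation are often negative. Reweighting by a potential makes them nonnegative, but it does not preserve multiplicative approximations. It does preserve our guarantee, so Theorems 1.1 and 1.2 extend to all graphs without a negative-cost cycle. This includes maximizing profit on an acyclic graph.

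**Parikh images.** Given a nondeterministic automaton with $m$ transitions over $d$ letters, we compute a short list of accepted words in $\tilde O(m)$ time. Every accepted word of length at most $U$ has all its letter counts matched within $1\pm\epsilon$ by a listed word.

**Parallel algorithms.** On undirected graphs, we compute $(1+\epsilon)$-approximate Pareto sets in $\tilde O(m)$ work and polylogarithmic depth. In particular, approximate hop-constrained shortest paths have polylogarithmic depth for every hop bound.

### 1.3 Related Work

Papadimitriou and Yannakakis [PY00] developed the general theory of approximate Pareto sets. Yang and Nikolova [YN16] gave approximation schemes for non-monotone objectives over walks with a bounded number of edges.

Several of our ingredients have precedents. Pricing resources by Lagrange multipliers is classical [HZ80]. Keeping extreme solutions in each grid cell generalizes an idea of Kellerer, Mansini, Pferschy and Speranza [KMPS03], who keep the smallest and largest subset sum in each interval. Our analysis adds a logarithmic barrier to the potential function in Blackwell's approachability theorem [Bla56].

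For Theorem 1.2 we use directed low-diameter decompositions and negative-weight SSSP [BNW22, BCF23]. We also use the projection technique of Haeupler, Jiang and Saranurak [HJS26], which stacks copies of a decomposed graph so that short paths survive while cycles stay inside clusters. Directed decompositions were previously applied to constrained paths in [ABK25].

### 1.4 Organization

Section 2 explains the ideas, and Section 3 fixes notation and states two known tools. Section 4 defines resource covers and derives the applications. Section 5 reduces the construction of covers to a primitive called a cell search. Section 6 implements the primitive in three ways, one for each theorem.

## 2 Overview

Scale the resources so that the walk $P$ we want to match consumes at most $1$ in total. The usual dynamic program divides resource space into cells of side $\eta$ and keeps one walk per vertex and cell. It may lose $\eta$ at every edge, which forces $\eta\approx\epsilon/n$. We use cells of side $1/\mathrm{polylog}$ and make the errors cancel.

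### 2.1 Upper Bounds

**Correcting errors with prices.** Ignore costs for now. Cut $P$ into about $1/\eta$ pieces, each consuming about $\eta$. For every cell and every price vector $\lambda$ in a coarse grid, we run a shortest-path search with weights $\lambda\cdot w$, starting from the stored walks in that cell.

Suppose a stored walk follows a prefix of $P$ with error vector $x$. Consider the search whose prices point along $x_+$, the positive part of $x$. At the end of the next piece, this search returns a walk that may be entirely different, and the error changes by some vector $z$. Since the new walk is no more expensive at these prices, $x_+\cdot z$ is essentially nonpositive. Since it started in the same cell, $\|z\|$ is proportional to $\eta$.

So $\|x_+\|^2$ grows by about $\eta^2$ per piece, and by about $\eta$ overall. The number of edges of $P$ plays no role.

**Keeping the cost optimal.** Let $\sigma$ be one plus the cost saved so far relative to $P$. We use the potential $\|x_+\|^2-\beta\ln\sigma$, whose gradient specifies an exchange rate between cost and resources. The logarithm keeps $\sigma$ positive, and integrality then gives $\sigma\ge1$.

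There is one difficulty. A search may find a much cheaper walk that consumes far too much, and this walk may hide all useful ones. We therefore stop extending a walk when it gets far from its cell. Such a stop can interrupt our progress along $P$. However, each interruption increases the resource error, which the potential bounds, so interruptions are few.

### 2.2 Lower and Upper Bounds

To control both signs of the error, we replace $x_+$ by $x$. Prices can now be negative, so the search may meet negative cycles.

We pass to a layered graph in which all cycles lie inside components of very small diameter. If a component has a negative cycle, a walk can circle it until it is far from its cell, at almost no increase in price. The analysis treats this as one more interruption. The rest of the graph has no negative cycle and can be searched as before after reweighting.

## 3 Preliminaries

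We assume that $G$ is simple and that $s$ reaches every vertex. Parallel edges and loops can be subdivided. Walks may be empty and may repeat vertices and edges. We write $XY$ for the concatenation of walks $X$ and $Y$. For a vector $z$, its positive and negative parts are $z_+,z_-\ge0$, so $z=z_+-z_-$. The norm $\|\cdot\|$ is Euclidean. The notation $\tilde O$ hides factors polylogarithmic in $n$.

We work on a word RAM. A walk is represented by pointers to the pieces from which it was built, with a counter for any repeated cycle. Its cost and resource vector are stored explicitly.

**Lemma 3.1** ([BCF23, Theorem 5]; see also [ABK25, Section 2]). *Given a directed graph with nonnegative lengths $\mathrm{len}$ and a parameter $D>0$, one can sample an edge set $E^{\rm rem}$ in $\tilde O(m+n)$ expected time such that*

- *every strongly connected component of $G-E^{\rm rem}$ has diameter at most $D$ within that graph, and*
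- *$\Pr[e\in E^{\rm rem}]=O(\mathrm{len}(e)\log^3 n/D+n^{-10})$ for every edge $e$.*

**Corollary 3.2.** *With probability at least $1/2$, a fixed walk of length at most $\kappa D$ traverses edges of $E^{\rm rem}$ at most $O(\kappa\log^3n)$ times.*

*Proof.* We may assume that $n$ is large by adding isolated vertices. With probability at least $3/4$, no edge shorter than $D/n^{10}$ is removed. For all other edges, the first term of the probability bound dominates. The walk traverses removed edges of this kind $O(\kappa\log^3n)$ times in expectation. Apply Markov's inequality with failure probability $1/4$. ∎

A *potential* for edge weights $g$ is a function $\psi$ with $g(u,v)+\psi(u)-\psi(v)\ge0$ on every edge.

**Lemma 3.3** ([BCF23]). *Given integer edge weights of absolute value at most $M$, one can find either a negative cycle or an integer potential bounded by $nM$ in absolute value, in $\tilde O((m+n)\log(2M))$ expected time.*

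## 4 Resource Covers and Their Applications

### 4.1 Resource Covers

**Definition 4.1.** A *one-sided $(B,\epsilon)$-cover* is a family of lists with the approximation property in Theorem 1.1. A *two-sided $(B,\epsilon)$-cover* has the approximation property in Theorem 1.2.

This section assumes the three main theorems.

### 4.2 Applications of Resource Covers

**Pareto Sets and Parikh Images.** Trying all scales converts additive error into relative error.

**Corollary 4.2.** *In deterministic $m\cdot(d\log(nU)/\epsilon)^{O(d)}$ time, one can compute lists such that every $s$–$t$ walk $P$ using at most $nU$ of each resource has a listed $s$–$t$ walk $Q$ with*
$$c(Q)\le c(P)\qquad\text{and}\qquad w(Q)\le(1+\epsilon)w(P).$$
*In the same expected time, one can also ensure $w(Q)\ge(1-\epsilon)w(P)$, with high probability.*

*Proof.* For each resource, guess either that $P$ does not use it, or a power of two $B_i$ with $B_i/2<w_i(P)\le B_i$. In the first case, delete all edges using that resource and set $B_i=1$. For each of the $O(\log(nU))^d$ guesses, compute a one-sided or two-sided $(B,\epsilon/2)$-cover. Return the union of the lists. ∎

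Every simple path uses at most $nU$ of each resource, so the first statement gives one-exact Pareto sets. For Parikh images, let $w_i$ count the $i$-th letter and apply the second statement at the accepting states.

**Negative Costs.**

**Corollary 4.3.** *Theorems 1.1 and 1.2 hold, with expected running times, for integer costs in $[-U,U]$ if no cycle has negative cost.*

*Proof.* Compute a potential for $c$ by Lemma 3.3. The reweighted costs are nonnegative integers of size $O(nU)$. Reweighting changes the cost of all $s$–$t$ walks by the same amount. ∎

**Parallel Algorithms.**

**Corollary 4.4.** *Fix $d$, and let $U=\mathrm{poly}(n)$ and $\epsilon\ge1/\mathrm{polylog}(n)$. On an undirected graph, one can deterministically compute lists approximating every path from $s$ within $1+\epsilon$ in all criteria, in $\tilde O(m)$ work and polylogarithmic depth.*

*Proof.* Treat the cost as a resource, make the guesses of Corollary 4.2 in parallel, and apply Theorem 1.3. As the oracle, use the algorithm of [RGHZL22]. It deterministically computes a $(1+\xi)$-approximate shortest-path tree in an undirected graph with polynomially bounded weights, in $\tilde O(m/\xi^2)$ work and $\tilde O(1/\xi^2)$ depth.

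The weights used in Section 6.2 are polynomially bounded integers after clearing denominators. To avoid zero weights, replace each weight $a$ by $\lceil4n/\xi\rceil a+1$ and ask for accuracy $\xi/2$. The remaining operations are minima and sums along tree paths, which take near-linear work and polylogarithmic depth. ∎

### 4.3 Dependence on the Number of Resources

**Proposition 4.5.** *Under ETH, there is $\delta>0$ such that, for every even $d$, one-sided covers cannot be computed in time $\epsilon^{-\delta d}$ times a polynomial in the input length. This holds even on acyclic graphs with zero costs.*

*Proof.* By sparsification [IPZ01] and the standard linear reduction from 3-SAT, there is $\gamma>0$ such that 1-in-3-SAT with $M$ clauses has no $O(2^{\gamma M})$-time algorithm. Given an instance with $\nu\le3M$ variables, build a chain of $\nu$ two-way choices, with one branch per literal.

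Split the clauses into $d/2$ nonempty groups of size at most $b=\lceil2M/d\rceil$, numbering the clauses in each group from zero. For group $j$, let $T_j$ be the sum of $4^r$ over its clause numbers $r$. For a literal, let $a_j$ be the same sum restricted to clauses containing the literal. Its branch consumes two resources for this group, $a_j$ and $4^b-a_j$, with budgets $T_j$ and $\nu4^b-T_j$.

No carries occur in base four, so a path meets all budgets exactly when its assignment solves the instance. With $\epsilon=1/(2\nu4^b)$, the permitted violation is below one. A cover would therefore decide the instance in $2^{4\delta M}\mathrm{poly}(M)$ time. Take $\delta<\gamma/4$. ∎

## 5 Resource Cover Construction

The algorithm has a one-sided mode and a two-sided mode. They differ only in the prices they try, and we analyze them together.

**Targets.** For every vertex $t$ and every resource vector at most $B$ attained by an $s$–$t$ walk, fix a cheapest such walk with the fewest edges. Call these walks *targets*. It suffices to match the targets, and there are at most $n(U+1)^d$ of them.

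A target has at most $dU$ edges with a nonzero resource vector, and it contains no cycle with zero resource vector. Its cost is therefore at most $C:=(dU+1)nU$. If all costs are zero, we set $C:=0$ instead.

**Normalization.** From now on, resource $i$ is divided by $dB_i$. The *size* of a walk is $\ell(X)=\|w(X)\|_1$, so every target has size at most $1$. An error of $\alpha:=1/\lceil d/\epsilon\rceil$ in each normalized resource is acceptable. Set
$$\Lambda=\lceil\log_2(C+2)\rceil,\qquad k=\frac{256d}{\alpha},\qquad \eta=\frac1{\Lambda k^4},\qquad \rho=2(d+1)\eta,\qquad R=\frac4\eta .$$

### 5.1 Covers via Cell Searches

A *query* is a triple $(q,\lambda,\mu)$ consisting of

- a corner $q\in(\eta\mathbb Z\cap[0,2])^d$, which defines the *cell* $q+[0,\eta)^d$;
- prices $\lambda\in\{1,\dots,k\}^d$ in one-sided mode, or $\lambda\in\{-k,\dots,k\}^d$ in two-sided mode;
- an exchange rate $\mu=2^j\cdot4\Lambda/(\alpha k)$ with $j\in\{1,\dots,\Lambda\}$.

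The *key* of an edge or walk $X$ for this query is
$$g(X)=c(X)+\mu\,\lambda\cdot w(X).$$
A walk $Y$ with $w(Y)\ge q$ has *offset* $\mathrm{off}(Y)=\|w(Y)-q\|_1$. It is *far* if its offset is at least $\rho$, and *near* otherwise. We repeatedly use the following fact:
$$w(X)\text{ lies in the cell and }\ell(\pi)\le\eta\quad\Longrightarrow\quad \mathrm{off}(X\pi)\le(d+1)\eta=\rho/2. \tag{1}$$

**Definition 5.1 (Cell Search).** A *cell search* receives a query and at most one *seed* per vertex $u$. A seed is an $s$–$u$ walk $X_u$ whose resource vector lies in the cell. The search outputs walks $Y$ from $s$ with $w(Y)\ge q$ and $\mathrm{off}(Y)\le k\rho$.

Let $\pi$ be a walk from $u$ of size at most $\eta$. The search *answers* the pair $(X_u,\pi)$ if there are a prefix $\pi'$ of $\pi$ and an output $Y$ ending where $\pi'$ ends such that

1. $g(Y)\le g(X_u\pi')+\mu\eta$, and
2. $\pi'=\pi$ or $Y$ is far.

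The algorithm maintains a pool of walks, initially containing only the empty walk at $s$. It performs $R$ rounds of the following steps.

**Step 1 (seeds).** For every query and vertex $u$, let $X_u$ have minimum key among the pool walks that end at $u$ and lie in the query's cell, if there are any.

**Step 2 (searches).** Run a cell search for every query.

**Step 3 (extensions).** Add every output, and every extension of an output by one edge, to the pool.

Finally, $L(t)$ consists of all search outputs that end at $t$.

### 5.2 Analysis: Approximation

Write $[x]=x_+$ in one-sided mode and $[x]=x$ in two-sided mode. In both modes,
$$\|[x+z]\|^2\le\|[x]+z\|^2=\|[x]\|^2+2[x]\cdot z+\|z\|^2. \tag{2}$$
In one-sided mode this follows from $(a+b)_+\le|a_++b|$ for real $a,b$.

**Lemma 5.2.** *Suppose each cell search answers any fixed pair with probability at least $1-p$, using fresh randomness. Then for every target $P$ ending at $t$, with probability at least $1-Rp$, some $Q\in L(t)$ satisfies*
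$$c(Q)\le c(P)\qquad\text{and}\qquad\|[w(Q)-w(P)]\|\le\alpha.$$

*Proof.* We follow $P$, making one move per round. The state consists of a prefix $P'$ of $P$ and a pool walk $X$ with the same endpoint. Initially both are empty. Define
$$x=w(X)-w(P'),\qquad \sigma=1+c(P')-c(X),\qquad \Phi=\|[x]\|^2-\beta\ln\sigma,$$
where $\beta=\alpha^2/(2\Lambda)$. We prove that after $j\le R$ moves,
$$\sigma\ge1\qquad\text{and}\qquad\Phi\le\frac{j\alpha^2}{2R}. \tag{3}$$
This holds for $j=0$. Since $\sigma\le C+1<2^\Lambda$, it implies
$$\|[x]\|^2\le\alpha^2/2+\beta\Lambda=\alpha^2. \tag{4}$$

**Choosing the query.** By (4), every coordinate of $w(X)$ is at most $2$. Let $q$ be the corner of its cell. Let $\bar\sigma$ be the power of two with $\sigma<\bar\sigma\le2\sigma$, and set
$$y=\frac{2\sigma}{\beta}[x],\qquad \mu=\frac{4\bar\sigma\Lambda}{\alpha k},\qquad \lambda_i=\lfloor y_i/\mu\rfloor+1.$$
We have $2\le\bar\sigma\le2^\Lambda$ and $\|y\|_\infty\le4\sigma\Lambda/\alpha<\mu k$. In one-sided mode we also have $y\ge0$. So $(q,\lambda,\mu)$ is a query, and
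$$0<\mu\lambda_i-y_i\le\mu\quad\text{for all }i. \tag{5}$$

**Making the move.** Let $u$ be the endpoint of $X$. The seed $X_u$ exists and satisfies $g(X_u)\le g(X)$. Let $\pi$ be the longest subwalk of $P$ that immediately follows $P'$ and has size at most $\eta$.

The query and the pair $(X_u,\pi)$ depend only on earlier rounds, so this pair is answered except with probability $p$. By a union bound over the rounds, we may assume that all pairs we consider are answered. We obtain $\pi'$ and $Y$ with
$$g(Y)\le g(X\pi')+\mu\eta. \tag{6}$$

The new state is $(P'\pi',Y)$. Call the move *full* if $\pi'=\pi$, and *partial* otherwise. After a full move, we stop if $P$ is exhausted. If it is not, we append the next edge of $P$ to both walks of the state. This changes neither $x$ nor $\sigma$, and Step 3 puts the extended walk in the pool.

**Bounding the changes.** Let $z=w(Y)-w(X\pi')$ and $z_0=c(Y)-c(X\pi')$. The new values of $x$ and $\sigma$ are $x+z$ and $\sigma-z_0$. By (1) and the conditions on outputs,
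$$\|z_-\|_1\le\rho/2\qquad\text{and}\qquad\|z\|_1\le2k\rho.$$
Inequality (5) gives $y\cdot z\le\mu\lambda\cdot z+\mu\rho/2$. Inequality (6) says that $z_0+\mu\lambda\cdot z\le\mu\eta$. Together they give $z_0\le-y\cdot z+\mu\rho$, and hence
$$\frac{z_0}{\sigma}\le\tau:=-\frac{2[x]\cdot z}{\beta}+\frac{8\Lambda\rho}{\alpha k}.$$
Using (4) and $\rho\le4d\eta$,
$$|\tau|\le\frac{8\Lambda k\rho}{\alpha}+\frac{8\Lambda\rho}{\alpha k}\le\frac{9\Lambda k\rho}{\alpha}\le\frac{36d}{\alpha k^3}\le\frac12 .$$
Thus $\sigma-z_0\ge\sigma(1-\tau)>0$. As $\sigma-z_0$ is an integer, it is at least $1$.

**Bounding the potential.** For $|\tau|\le1/2$ we have $-\ln(1-\tau)\le\tau+\tau^2$. Together with (2), this bounds the increase in $\Phi$ by
$$\begin{aligned}
2[x]\cdot z+\|z\|^2+\beta\tau+\beta\tau^2
&=\frac{4\alpha\rho}{k}+\|z\|^2+\beta\tau^2\\
&\le\frac{4\alpha\rho}{k}+45\Lambda k^2\rho^2\\
&\le\frac{16\alpha d\eta}{k}+\frac{720d^2\eta}{k^2}
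\le\frac{\alpha^2\eta}{8}=\frac{\alpha^2}{2R}.
\end{aligned}$$
This proves (3).

**Counting the moves.** Suppose we have not stopped after $R$ moves, of which $f$ are full. By the maximality of $\pi$, each full move, with its appended edge, increases $\ell(P')$ by more than $\eta$. Hence $f\le1/\eta$.

A full move decreases $\sum_ix_i$ by at most $\rho/2$. In a partial move $Y$ is far, so by (1) this sum increases by at least $\rho/2$. By (4),
$$(R-2f)\,\rho/2\le\sum_ix_i\le\sqrt d\,\alpha\le d.$$
This gives $R\le2f+1/\eta\le3/\eta$, a contradiction.

We therefore stop with an output $Q$ ending at $t$. The inequality $\sigma\ge1$ says that $c(Q)\le c(P)$, and (4) is the resource guarantee. ∎

### 5.3 Analysis: Size and Complexity

The number of queries is
$$N\le(2/\eta+1)^d(2k+1)^d\Lambda=(d\Lambda/\epsilon)^{O(d)},$$
and the number of rounds is $R=\Lambda\cdot\mathrm{poly}(d/\epsilon)$.

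Suppose every cell search outputs at most $J$ walks per vertex. Then $|L(t)|\le RNJ$, and each round adds $O(NJm)$ walks to the pool. We maintain the seeds by comparing each new walk with the current seed at its endpoint for every query. Apart from the $RN$ cell searches, the algorithm therefore uses $O(dRN^2Jm)$ arithmetic operations.

After clearing denominators, all numbers have $O(d\log(dnU/\epsilon))$ bits. The resulting overhead is absorbed in our time bounds.

## 6 Cell Search Construction

Fix a query and its seeds. Call an edge *light* if its size is at most $\eta$. Every walk $\pi$ in Definition 5.1 uses only light edges.

### 6.1 Positive Prices via a Capped Search

We describe a variant of Dijkstra's algorithm that we will use with two different keys. Let $H$ be a graph whose vertices and edges are copies of vertices and light edges of $G$, so its walks map to walks of $G$. Let $f$ be an additive key with a potential $\psi$ on $H$. Some vertices of $H$ hold seeds.

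The *capped search* maintains a walk $T(v)$ at each reached vertex, initially its seed. It repeatedly settles the unsettled vertex minimizing $f(T(v))-\psi(v)$. If $T(v)$ is near, it relaxes the edges leaving $v$ as usual. If $T(v)$ is far, it does not relax them.

Every label is a seed or a near label followed by one light edge. So every label has resource vector at least $q$ and offset at most $\rho+\eta$.

**Lemma 6.1.** *Let $X$ be a seed at $v_0$, and let $\pi=(v_0,\dots,v_r)$ be a walk in $H$, with prefixes $\pi_0,\dots,\pi_r$. There is an index $j$ such that $T(v_0),\dots,T(v_{j-1})$ are near, $T(v_j)$ exists, and $j=r$ or $T(v_j)$ is far. Moreover, the slack*
$$\Delta_i=f(X\pi_i)-f(T(v_i))$$
*is nonnegative and nondecreasing for $0\le i\le j$.*

*Proof.* Since $\psi$ is a potential, vertices are settled in nondecreasing order of priority. We claim that if the final label $T(u)$ is near and $(u,v)$ is an edge, then
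$$f(T(v))\le f(T(u))+f(u,v). \tag{7}$$
If $v$ is settled after $u$, this follows from the relaxation. If it is settled before $u$, then $f(T(v))-f(T(u))\le\psi(v)-\psi(u)\le f(u,v)$.

Labels only improve, so $\Delta_0\ge0$. Apply (7) along $\pi$ until the first far label or the end of $\pi$. ∎

*Proof of Theorem 1.1.* In one-sided mode all edge keys are nonnegative. Run the capped search on the light edges of $G$ with $f=g$ and $\psi=0$, and output its labels. By Lemma 6.1, it answers every pair. It takes $O(dm+n\log n)$ operations and has $J=1$. The theorem follows from Lemma 5.2 with $p=0$ and the bounds of Section 5.3. ∎

### 6.2 Positive Prices via an SSSP Oracle

*Proof of Theorem 1.3.* Here $c=0$ and $\Lambda=1$, and we use one-sided mode. Give every edge weight $\lambda\cdot w(e)$. Add a source with an edge of weight $\lambda\cdot(w(X_u)-q)$ to every vertex $u$ that has a seed. Compute a $(1+\xi)$-approximate shortest-path tree, where $\xi=1/(k(d+1))$.

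Replacing the first edge of a tree path by its seed gives a walk $Y$ with $w(Y)\ge q$. Output those walks whose offset is at most $k\rho$.

Consider a pair $(X_u,\pi)$, and let $Y$ be the tree walk ending where $\pi$ ends. By (1), the number $a=\lambda\cdot(w(X_u\pi)-q)$ is at most $k(d+1)\eta$. Therefore
$$\lambda\cdot(w(Y)-q)\le(1+\xi)a\le a+\eta.$$
This gives $g(Y)\le g(X_u\pi)+\mu\eta$. Since every price is at least $1$, it also gives $\mathrm{off}(Y)\le a+\eta\le k\rho$. So $Y$ is an output, and it answers the pair with $\pi'=\pi$.

Lemma 5.2 applies with $p=0$. There are $RN=(d/\epsilon)^{O(d)}$ calls in $R=\mathrm{poly}(d/\epsilon)$ batches. If $G$ is undirected, the new edges may be undirected too, because tree paths do not revisit the source. ∎

### 6.3 Arbitrary Prices via a Layered Graph

**Lemma 6.2.** *In two-sided mode, there is a cell search that answers any fixed pair with probability at least $1/2$. It outputs $O(kd\log^3n)$ walks per vertex and takes $m\cdot\mathrm{poly}(k,d,\log(nU))$ expected time.*

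**High-Level Strategy.** A walk of small size can have enormous cost, so a decomposition that accounts for cost could cut it too often. We first run a capped search with large positive prices. It either answers the pair or supplies lengths under which the walk is short. We then decompose the graph using those lengths.

**Step 1 (a search with positive prices).** Define
$$h=c+3\mu k\,\ell .$$
Every edge satisfies $g(e)\le h(e)$ and $0\le3\mu k\,\ell(e)\le h(e)$. Run the capped search with key $h$ on the light edges, starting from the given seeds, and output its labels $T(v)$.

Let $G_0$ have vertex set $V(G)$ and contain the light edges whose endpoints both have near labels. Give these edges the lengths
$$\tilde h(u,v)=h(u,v)+h(T(u))-h(T(v)).$$
They are nonnegative by (7).

**Step 2 (decomposition).** Apply Lemma 3.1 to $G_0$ with lengths $\tilde h$ and $D=\mu\eta/4$. Let $K$ be a strongly connected component of $G_0-E^{\rm rem}$. Any two of its vertices lie on a closed walk in $K$ of $\tilde h$-length at most $2D$. On closed walks $h$ and $\tilde h$ agree, and $h\ge0$. So $K$ has $h$-diameter at most $2D$.

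**Step 3 (detours in negative components).** Use Lemma 3.3 to test each component for a cycle of negative key $g$. Call a component *negative* if it has one. Such a cycle has positive size, because costs are nonnegative.

In each negative component, choose a vertex $a$ of the cycle at which the prefix sums of $g$ over one turn are largest. Starting from $a$ and going around the cycle indefinitely, every prefix has nonpositive key. Stop when the size first reaches $\rho$, say at vertex $b$. This walk has size in $[\rho,\rho+\eta]$. We find it by one division and one scan of the cycle.

Compute $h$-shortest-path trees into $a$ and out of $b$ within the component. For each vertex $v$ of the component, let $\Gamma_v$ be the closed walk that goes from $v$ to $a$, follows the walk above to $b$, and returns to $v$. The two connections have total $h$-length at most $4D=\mu\eta$. Thus
$$g(\Gamma_v)\le\mu\eta\qquad\text{and}\qquad\rho\le\ell(\Gamma_v)\le\rho+2\eta. \tag{8}$$

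**Step 4 (the layered graph).** Let $Z=O(kd\log^3n)$ be the bound of Corollary 3.2 for $\kappa=16k(d+1)$, rounded up. As in [HJS26], we stack copies of the decomposed graph. The graph $H$ has layers $0,\dots,Z$, each a copy of $G_0-E^{\rm rem}$. Every removed edge leads from each layer to the next. We then delete all edges leaving copies of vertices in negative components.

Every cycle of $H$ lies in a copy of a component that is not negative. Lemma 3.3 therefore gives a potential for $g$ on $H$. Run the capped search with key $g$, with the seeds placed in layer $0$. Output every label. For each label $Y$ at a copy of a vertex $v$ in a negative component, also output $Y\Gamma_v$.

*Proof of Lemma 6.2.* Every output has resource vector at least $q$ and offset at most $2\rho+3\eta\le k\rho$. There are $O(Z)$ outputs per vertex. The graph $H$ has size $O(Zm)$, so Lemmas 3.1 and 3.3 give the time bound.

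Fix a pair $(X_u,\pi)$. Apply Lemma 6.1 to the search of Step 1, obtaining an index $j$ and slacks $\Delta_i$. Put $Y=T(v_j)$, $o=\mathrm{off}(X_u\pi_j)$ and $o'=\mathrm{off}(Y)$. By the definition of $h$,
$$c(Y)-c(X_u\pi_j)=3\mu k(o-o')-\Delta_j.$$
Every price has absolute value at most $k$, and $o\le\rho/2$ by (1). Hence
$$g(Y)-g(X_u\pi_j)\le3\mu k(o-o')-\Delta_j+\mu k(o+o')\le2\mu k(\rho-o')-\Delta_j. \tag{9}$$

**Case 1: $Y$ is far or $\Delta_j\ge2\mu k\rho$.** The right side of (9) is nonpositive. By Lemma 6.1, $\pi_j=\pi$ or $Y$ is far. So Step 1 already answers the pair.

**Case 2: $Y$ is near and $\Delta_j<2\mu k\rho$.** Then $\pi_j=\pi$ and all its vertices have near labels, so $\pi$ is a walk in $G_0$. Its length telescopes:
$$\tilde h(\pi)=\Delta_j-\Delta_0<2\mu k\rho=16k(d+1)D.$$
With probability at least $1/2$, it traverses removed edges at most $Z$ times. Assume this happens.

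Let $\pi^*$ be the prefix of $\pi$ ending at its first vertex in a negative component, or all of $\pi$ if there is no such vertex. Then $\pi^*$ lifts to a walk in $H$ starting in layer $0$. Lemma 6.1, applied to Step 4, gives a prefix $\pi'$ of $\pi^*$ and a label $Y'$ with $g(Y')\le g(X_u\pi')$, where $Y'$ is far or $\pi'=\pi^*$.

If $Y'$ is far or $\pi'=\pi$, it answers the pair. Otherwise $\pi'$ ends at a vertex $v$ of a negative component. By (8), the output $Y'\Gamma_v$ is far and has key at most $g(X_u\pi')+\mu\eta$. It answers the pair. ∎

### 6.4 Completing the Construction

*Proof of Theorem 1.2.* Implement each cell search by taking the union of the outputs of
$$I=\lceil\log_2\bigl(Rn^{3}(U+1)^d\bigr)\rceil$$
independent runs of Lemma 6.2. A fixed pair is then unanswered with probability at most $2^{-I}$. By Lemma 5.2 and a union bound over the at most $n(U+1)^d$ targets, all targets are matched with probability at least $1-n^{-2}$.

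Each cell search has $J=\mathrm{poly}(d\log(nU)/\epsilon)$ outputs per vertex and takes $m\cdot\mathrm{poly}(d\log(nU)/\epsilon)$ expected time. Section 5.3 now gives the claimed list size and running time. ∎

## References

[ABK25] V. Ashvinkumar, A. Bernstein, A. Karczmarz. Faster approximation algorithms for restricted shortest paths in directed graphs. SODA 2025. arXiv:2410.17179.

[Ash26] V. Ashvinkumar. A deterministic near-linear time approximation algorithm for restricted shortest paths in directed graphs. arXiv:2610.18337, 2026.

[BC89] J. Beasley, N. Christofides. An algorithm for the resource constrained shortest path problem. *Networks*, 1989.

[BCF23] K. Bringmann, A. Cassis, N. Fischer. Negative-weight single-source shortest paths in near-linear time: Now faster! FOCS 2023.

[Ber12] A. Bernstein. Near linear time $(1+\epsilon)$-approximation for restricted shortest paths in undirected graphs. SODA 2012.

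[Bla56] D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.*, 1956.

[BNW22] A. Bernstein, D. Nanongkai, C. Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. FOCS 2022.

[GJ79] M. Garey, D. Johnson. *Computers and Intractability*. Freeman, 1979.

[GRKL01] A. Goel, K. Ramakrishnan, D. Kataria, D. Logothetis. Efficient computation of delay-sensitive routes from one source to all destinations. INFOCOM 2001.

[Has92] R. Hassin. Approximation schemes for the restricted shortest path problem. *Math. Oper. Res.*, 1992.

[HBRTV21] A. Herzel, C. Bazgan, S. Ruzika, C. Thielen, D. Vanderpooten. One-exact approximate Pareto sets. *J. Global Optim.*, 2021.

[HJS26] B. Haeupler, Y. Jiang, T. Saranurak. DAG projections: Reducing distance and flow problems to DAGs. arXiv:2604.04752, 2026.

[HK18] M. Horváth, T. Kis. Multi-criteria approximation schemes for the resource constrained shortest path problem. *Optim. Lett.*, 2018.

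[HZ80] G. Handler, I. Zang. A dual algorithm for the constrained shortest path problem. *Networks*, 1980.

[IPZ01] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.

[KMPS03] H. Kellerer, R. Mansini, U. Pferschy, M. G. Speranza. An efficient fully polynomial approximation scheme for the subset-sum problem. *J. Comput. Syst. Sci.*, 2003.

[KMR97] D. Karger, R. Motwani, G. Ramkumar. On approximating the longest path in a graph. *Algorithmica*, 1997.

[LR01] D. Lorenz, D. Raz. A simple efficient approximation scheme for the restricted shortest path problem. *Oper. Res. Lett.*, 2001.

[PY00] C. Papadimitriou, M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. FOCS 2000.

[RGHZL22] V. Rozhoň, C. Grunau, B. Haeupler, G. Zuzic, J. Li. Undirected $(1+\epsilon)$-shortest paths via minor-aggregates: Near-optimal deterministic parallel and distributed algorithms. STOC 2022.

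[TZ09] G. Tsaggouris, C. Zaroliagis. Multiobjective optimization: Improved FPTAS for shortest paths and non-linear objectives with applications. *Theory Comput. Syst.*, 2009.

[XZTT08] G. Xue, W. Zhang, J. Tang, K. Thulasiraman. Polynomial time approximation algorithms for multi-constrained QoS routing. *IEEE/ACM Trans. Netw.*, 2008.

[YN16] G. Yang, E. Nikolova. Approximation algorithms for route planning with nonlinear objectives. AAAI 2016.
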